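\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XEH}{X_{\mathrm{EH}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\tomega}{\widetilde{\omega}}
\newcommand{\xin}{\xi_{\mathrm{in}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Sharp estimates for torsion-free $G_2$-structures\\ on the generalised Kummer construction}
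\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gluing Eguchi--Hanson spaces of size $t$ into the $G_2$-orbifold $T^7/\Gamma$ produces closed $G_2$-structures $\varphi^t$, which Joyce deformed to torsion-free $G_2$-structures $\tphi^t$.
Platt proved that $\norm{\tphi^t-\varphi^t}_{C^0}\le ct^{5/2}$.
We show that this distance is of order exactly $t^4$, and that in $C^{k,\alpha}$ it is of order exactly $t^{4-k-\alpha}$.
We also compute the leading term of $\tphi^t-\varphi^t$.
The upper bounds hold for all resolutions of flat $G_2$-orbifolds by ALE spaces.
They come from a maximum principle for exact harmonic $3$-forms on the product of a flat torus and an ALE space.
\end{abstract}

\tableofcontents

\section{Introduction}

Joyce \cite{Joy96} obtained compact manifolds with holonomy $G_2$ by resolving flat orbifolds $T^7/\Gamma$.
In his first example the singular set consists of twelve $3$-tori, and the resolution $N_t$ is made by inserting an Eguchi--Hanson space of size $t$ transversally to each of them.
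A cut-off argument gives a closed $G_2$-structure $\varphi^t$ on $N_t$, and a perturbation argument gives a torsion-free one, $\tphi^t$.
Only $\varphi^t$ is explicit, so one wants to know how well it approximates $\tphi^t$.
The constructions of associative submanifolds, coassociative submanifolds and $G_2$-instantons in \cite{DPW23,Gut23,Pla24} all depend on such information.

Joyce's argument gives $\norm{\tphi^t-\varphi^t}_{C^0}\le ct^{1/2}$.
The best estimate known to us is due to Platt \cite{Pla20}.
He showed that $\tphi^t=\varphi^t+d\eta^t$ with $\norm{\eta^t}_{C^{2,\alpha}_{\beta;t}}\le ct^{7/2-\beta}$ in a weighted H\"older norm, for small $\alpha>0$ and small $\beta<0$, and deduced
\[
 \norm{\tphi^t-\varphi^t}_{C^{k,\alpha}}\le ct^{5/2-k-\alpha}\quad (k=0,1),\qquad
 \norm{\tphi^t-\varphi^t}_{C^0}\le ct^{5/2}.
\]
He also remarked that his method can reach $t^{4-\epsilon}$ for $\eta^t$, which corresponds to $t^{3-\epsilon}$ in $C^0$.

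The analogous question for Kummer K3 surfaces is studied in \cite{Kob90,Don12,Jia25}.
Recently Fu, Liu, Xiao and Yau \cite{FLXY26} wrote the Ricci-flat metric on a Kummer surface as a convergent series.
They bound the correction by $ct^3$ globally, and on compact subsets of the regular part they identify its $t^4$-coefficient as a sum of Green's functions.

In this article we determine the size of $\tphi^t-\varphi^t$ in Joyce's example.
We write $a\asymp b$ if $c^{-1}b\le a\le cb$ for small $t$, with $c$ independent of $t$.
The main result is Theorem~\ref{thm:main}:

\begin{theorem*}
Let $N_t$ and $\varphi^t$ be as in Example~\ref{ex:joyce}.
For small $t$ there is $\eta^t\in\Omega^2(N_t)$ such that $\tphi^t=\varphi^t+d\eta^t$ is torsion-free and, for all $k\ge0$, $\alpha\in[0,1)$ and $\beta\le0$,
\[
 \norm{\eta^t}_{C^{k+1,\alpha}_{\beta;t}}\asymp t^4,
 \qquad
 \norm{\tphi^t-\varphi^t}_{C^{k,\alpha}}\asymp t^{4-k-\alpha}.
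\]
Moreover, $t^{-4}\norm{\tphi^t-\varphi^t}_{C^0}$ converges to an explicit positive limit, and every torsion-free $G_2$-structure on $N_t$ has $C^0$-distance at least $c^{-1}t^4$ from $\varphi^t$.
\end{theorem*}

By the last statement, the exponent $4$ cannot be raised by applying a diffeomorphism or by changing the cohomology class.
The limit comes from Theorem~\ref{thm:leading}, which describes the leading term on all of $N_t$.
Away from the exceptional set it is a $G_2$-analogue of the Green's function sum in \cite{FLXY26}.
Near the exceptional set it is a family of harmonic forms on Eguchi--Hanson space.

The upper bounds are not special to this example.
In Theorem~\ref{thm:existence} we prove them for every resolution of a flat $G_2$-orbifold by ALE spaces of dimension four or six, allowing monodromy along the singular set.
We do not treat intersecting singular strata, which need Quasi-ALE spaces \cite{Joy00}, or the non-flat orbifolds of \cite{JK21,Maj25}.

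The proof in \cite{Pla20} estimates the inverse of the Laplacian on $2$-forms, by separating the part that is harmonic on the Eguchi--Hanson fibres from the rest.
We use the weighted norms of \cite{Pla20}, but work with the $3$-form $\tphi^t-\varphi^t$ itself.
Up to a quadratic error it is the $L^2$-projection of the gluing error onto exact forms.
This projection has $L^2$-norm $O(t^4)$, and it is exact and coclosed near the exceptional set.
The task is to show that it does not concentrate there.
Harmonic forms can concentrate, but Theorem~\ref{thm:max} shows that exact ones cannot:

\begin{theorem*}
Let $X$ be an ALE space with radius function $\varrho$, and let $T$ be a flat torus of dimension at most three.
If $\Lambda$ is large and $\chi$ is an exact and coclosed $3$-form on $T\times\{\varrho\le\Lambda\}$, then
\[
 \max_{\varrho(y)\le\Lambda}\norm{\chi(\cdot,y)}_{L^2(T)}\le c\max_{\varrho(y)=\Lambda}\norm{\chi(\cdot,y)}_{L^2(T)},
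\]
where $c$ depends only on $X$.
\end{theorem*}

The proof combines a barrier function with the hole-filling technique of Widman \cite{Wid71}.
It needs no classification of harmonic forms on $X$, which is why all ALE spaces can be treated together.

\section{Background}

Throughout, $\Delta=dd^*+d^*d$ is the non-negative Laplacian, and $c$ denotes a positive constant that is independent of $t$ and may change from line to line.

\subsection{ALE spaces and the Eguchi--Hanson space}\label{sec:ale}

\begin{definition}
A complete connected oriented Riemannian manifold $(X,g)$ of dimension $m\ge4$ is \emph{ALE} if the complement of a compact set is identified with $\{y\in\R^m:|y|>1/2\}/G$, for a finite group $G\subset\mathrm{SO}(m)$ acting freely on $S^{m-1}$, in such a way that
\[
 |\nabla^k(g-g_0)|=O(|y|^{-m-k})\quad\text{for all }k\ge0 .
\]
Here $g_0$ is the flat metric, and the radius $1/2$ can always be arranged by rescaling.
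We put $\varrho=|y|$ where $|y|\ge1$ and $\varrho=1$ on the rest of $X$, and $X_R=\{\varrho\le R\}$.
\end{definition}

Let $\omega_1,\omega_2,\omega_3$ be the standard hyperk\"ahler triple on $\R^4$.
Write $d_i^cf=\nabla f\lrcorner\,\omega_i$ and $\lambda_i=\frac14d_i^c|y|^2$, so that $d\lambda_i=\omega_i$.
The \emph{Eguchi--Hanson space} of size $t$ is the blow-up $\XEH$ of $\C^2/\{\pm1\}$ with the hyperk\"ahler triple
\begin{equation}\label{eq:EH}
 \omega_1^t=d\Big(\sqrt{1+t^4|y|^{-4}}\,\lambda_1\Big),\qquad \omega_2^t=\omega_2,\qquad\omega_3^t=\omega_3,
\end{equation}
see \cite[Example 7.2.2]{Joy00}.
It is ALE and retracts onto the exceptional sphere $\Sigma$.
Its holonomy is $\mathrm{SU}(2)$, so it has no non-zero parallel anti-self-dual forms.
We need two well-known kinds of closed anti-self-dual forms on it.

The first is $\nu^t=\frac t2\,\partial_t\omega_1^t$.
It is anti-self-dual because $\omega_1^t\wedge\omega_i^t$ does not depend on $t$.
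It satisfies $|\nu^t|=O(t^4|y|^{-4})$, and
\begin{equation}\label{eq:periods}
 \int_\Sigma\nu^t=\int_\Sigma\omega_1^t=\pi t^2,\qquad\int_\Sigma\omega_2^t=\int_\Sigma\omega_3^t=0.
\end{equation}
For the second, let $n$ be a constant anti-self-dual form on $\R^4$.
The linear vector field $V_n$ dual to $\frac12\,y\lrcorner\,n$ preserves $|y|$ and all $\omega_i$, so it lifts to a Killing field of $\XEH$ preserving all $\omega_i^t$.
Hence $\hat n^t=dV_n^\flat$, where $\flat$ refers to the Eguchi--Hanson metric, is exact and anti-self-dual.
It satisfies $\hat n^t=n+O(t^4|y|^{-4})$.
The dilation $y\mapsto ty$ pulls back $\omega_i^t,\nu^t,\hat n^t$ to $t^2\omega_i^1,t^2\nu^1,t^2\hat n^1$.

\subsection{$G_2$-structures}

A $G_2$-structure $\varphi$ on a $7$-manifold determines a metric and the $4$-form $\Theta(\varphi)=*\varphi$.
It is torsion-free if $d\varphi=0$ and $d\Theta(\varphi)=0$.
Let $T$ be a flat torus with parallel orthonormal coframe $(\delta_i)$, and write $\delta_{ij}=\delta_i\wedge\delta_j$ and so on.
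If $X$ is a hyperk\"ahler $4$-manifold, then $T^3\times X$ has the torsion-free $G_2$-structure
\begin{equation}\label{eq:prod4}
 \varphi=\delta_{123}-\sum_i\delta_i\wedge\omega_i,\qquad
 \Theta(\varphi)=\frac16\sum_i\omega_i\wedge\omega_i-\sum_{(i,j,k)\text{ cyclic}}\delta_{jk}\wedge\omega_i .
\end{equation}
If $(X,\omega,\Omega)$ is a Calabi--Yau $3$-fold, then $T^1\times X$ has the torsion-free $G_2$-structure
\begin{equation}\label{eq:prod6}
 \varphi=\delta_1\wedge\omega+\operatorname{Re}\Omega,\qquad
 \Theta(\varphi)=\tfrac12\,\omega\wedge\omega-\delta_1\wedge\operatorname{Im}\Omega .
\end{equation}

We use the following standard facts, see \cite[Chapter 10]{Joy00} and \cite{Bry06}.
There are splittings $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, with projections $\pi_l$, and dual splittings of $\Lambda^5$ and $\Lambda^4$.
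The map $b\mapsto*(\varphi\wedge b)$ is $2$ on $\Lambda^2_7$ and $-1$ on $\Lambda^2_{14}$.
A $3$-form lies in $\Lambda^3_{27}$ if and only if its wedge products with $\varphi$ and $*\varphi$ vanish.
If $d\varphi=0$, then $\pi_7\,d\Theta(\varphi)=0$.
For small $\chi\in\Lambda^3$,
\begin{equation}\label{eq:Theta}
 \Theta(\varphi+\chi)=*\varphi+*J\chi-F(\chi),\qquad J=\tfrac43\pi_1+\pi_7-\pi_{27},
\end{equation}
where $F$ is a fixed smooth $G_2$-equivariant map with $F(0)=0$ and $DF(0)=0$.

On a compact manifold, let $\Pi$ be the $L^2$-orthogonal projection onto exact forms.
Thus $\chi=\Pi\sigma$ means that $\chi$ is exact and $d^*\chi=d^*\sigma$.
The next proposition is \cite[Theorem 10.3.7]{Joy00}, written for $\chi=d\eta$ instead of $\eta$.
The proof in \cite{Pla20} is based on the same equation.
We recall Joyce's argument in order to fix the constants.

\begin{proposition}\label{prop:joyce}
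There is $\epsilon>0$ with the following property.
Let $\varphi$ be a closed $G_2$-structure on a compact connected manifold, and let $\psi$ be a $3$-form with $d^*\psi=d^*\varphi$ and $|\psi|\le\epsilon$.
Then the equation
\begin{equation}\label{eq:joyce}
 \chi=\Pi\big(\psi+\cN(\chi)\big),\qquad\cN(\chi)=\tfrac13\langle\varphi,\chi\rangle\,\psi-*F(\chi),
\end{equation}
has at most one continuous solution with $|\chi|\le\epsilon$.
If $\chi$ is such a solution and is smooth, then $\varphi+\chi$ is torsion-free.
\end{proposition}

\begin{proof}
Two solutions satisfy $\norm{\chi-\chi'}_{L^2}\le c\epsilon\norm{\chi-\chi'}_{L^2}$, which gives uniqueness.

Put $f=\frac13\langle\varphi,\chi\rangle$ and define a $1$-form $a$ by $a\wedge\varphi=2*\pi_7\chi$.
Then \eqref{eq:Theta} reads $\Theta(\varphi+\chi)=(1+f)*\varphi+a\wedge\varphi-*\chi-F(\chi)$, and \eqref{eq:joyce} gives $d*\chi=d\big((1+f)*\psi-F(\chi)\big)$.
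As $\vartheta=*(\varphi-\psi)$ is closed,
\[
 d\Theta(\varphi+\chi)=df\wedge\vartheta+da\wedge\varphi .
\]
Let $x=df\wedge*\varphi$, $z=\pi_7(da\wedge\varphi)$ and $E=\norm{df}_{L^2}^2+\norm{da}_{L^2}^2$.
The identity $\int da\wedge da\wedge\varphi=0$ says that $\norm{\pi_{14}da}_{L^2}^2=2\norm{\pi_7da}_{L^2}^2$, so $E\le c(\norm{x}_{L^2}^2+\norm{z}_{L^2}^2)$.
The identity $\int da\wedge df\wedge\vartheta=0$ gives $\langle x,z\rangle_{L^2}=2\int da\wedge df\wedge*\psi=O(\epsilon E)$.
Finally, $d\Theta(\varphi+\chi)$ has no $7$-component with respect to $\varphi+\chi$, so $\norm{x+z}_{L^2}^2\le c\epsilon^2E$.
Together these give $E\le c\epsilon E$, hence $E=0$.
\end{proof}

The proof shows that $f$ is constant.
Therefore the solution depends on $\psi$ only through $d^*\psi=d^*\varphi$.

\section{Exact Harmonic Forms on $T\times X$}

In this section $X$ is an ALE space of dimension $m$, and $T$ is a flat torus of dimension at most three.
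All constants depend only on $X$.
In particular, they do not depend on the size of $T$.

\subsection{A hole-filling inequality}\label{sec:hole}

Let $W$ be a compact oriented Riemannian manifold with boundary.
Hodge theory with absolute boundary conditions \cite[Section 5.9]{Tay11} provides the orthogonal projection $P$ onto a space of closed forms isomorphic to $H^*(W;\R)$, and the operator $K=d^*\Delta^{-1}$.
They are bounded on $L^2$ and on all higher Sobolev spaces, and they satisfy $Pd=0=dP$ and $1=dK+Kd+P$.
We let them act fibrewise on $T\times W$, by $P(\delta_I\wedge a)=\delta_I\wedge Pa$ and $K(\delta_I\wedge a)=(-1)^{|I|}\delta_I\wedge Ka$.
Then $P$ commutes and $K$ anticommutes with the exterior derivative along $T$.
So on $T\times W$ we have
\begin{equation}\label{eq:homotopy}
 1=dK+Kd+P,\qquad dP=Pd .
\end{equation}

\begin{lemma}\label{lem:hole}
There is $\epsilon>0$ such that for all $R\ge1$ and all exact and coclosed $3$-forms $\chi$ on $T\times X_{2R}$,
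\[
 \int_{T\times X_R}|\chi|^2\le2^{-\epsilon}\int_{T\times X_{2R}}|\chi|^2 .
\]
\end{lemma}

\begin{proof}
Write $\chi=d\eta$.
We apply \eqref{eq:homotopy} to $W=\{R\le|y|\le2R\}/G$ with the flat metric, which is uniformly equivalent to $g$.
By scaling, $K$ has norm at most $cR$ on $L^2$.
Since $m\ge4$, we have $H^1(W;\R)=H^2(W;\R)=0$.
Hence $P\eta$ and $P\chi=dP\eta$ are pulled back from $T$, and so they are defined on all of $T\times X_{2R}$.

Choose a function $\theta$ on $W$ with values in $[0,1]$ and $|d\theta|\le c/R$, which is $0$ near the inner boundary and $1$ near the outer boundary.
Extend it by zero to $X_{2R}$, and set
\[
 \eta'=P\eta+\theta K\chi+d(\theta K\eta).
\]
By \eqref{eq:homotopy}, $\eta'=\eta$ near $T\times\partial X_{2R}$.
As $\chi$ is coclosed, it is $L^2$-orthogonal to $d(\eta-\eta')$, and therefore $\norm{\chi}_{L^2(T\times X_{2R})}\le\norm{d\eta'}_{L^2(T\times X_{2R})}$.
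Now
\[
 d\eta'=P\chi+d\theta\wedge K\chi+\theta(\chi-P\chi),
\]
and $\vol(X_{2R})\le c\vol(W)$.
So each of the three terms has $L^2$-norm at most $c\norm{\chi}_{L^2(T\times W)}$.
This proves
\[
 \int_{T\times X_{2R}}|\chi|^2\le c\Big(\int_{T\times X_{2R}}|\chi|^2-\int_{T\times X_R}|\chi|^2\Big),
\]
and the claim follows by rearranging.
\end{proof}

\subsection{The maximum principle}

\begin{theorem}\label{thm:max}
There are $c,\Lambda_0>0$, depending only on $X$, with the following property.
Let $\Lambda\ge\Lambda_0$, and let $\chi$ be an exact and coclosed $3$-form on $T\times X_\Lambda$.
Then $u(y)=\norm{\chi(\cdot,y)}_{L^2(T)}$ satisfies
\[
 \max_{X_\Lambda}u\le c\max_{\partial X_\Lambda}u .
\]
\end{theorem}

The form $\delta_1\wedge\nu^1$ on $T\times\XEH$ shows that ``exact'' cannot be replaced by ``closed''.

\begin{proof}
Write $M=\max_{X_\Lambda}u$, $S=\max_{\partial X_\Lambda}u$ and $E(R)=\int_{X_R}u^2$.

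\textbf{Step 1:} $u$ is a subsolution.
The form $\chi$ is harmonic, and the curvature of $T\times X$ is $O(\varrho^{-m-2})$.
By the Weitzenb\"ock formula, $|\nabla^*\nabla\chi|\le c_0\varrho^{-m-2}|\chi|$.
The Laplacian of $T$ integrates to zero over $T$, so
\[
 \tfrac12\Delta_Xu^2\le c_0\varrho^{-m-2}u^2-\int_T|\nabla\chi|^2 .
\]
For $s>0$ let $u_s=(u^2+s^2)^{1/2}$.
Then $\frac12\Delta_Xu^2=u_s\Delta_Xu_s-|du_s|^2$, and $|du_s|^2\le\int_T|\nabla\chi|^2$ by the Cauchy--Schwarz inequality.
Hence
\begin{equation}\label{eq:sub}
 \Delta_Xu_s\le c_0\varrho^{-m-2}u .
\end{equation}

\textbf{Step 2:} a barrier.
The function $h=\varrho^{2-m}-\varrho^{1-m}$ satisfies $\Delta_Xh=(m-1)\varrho^{-m-1}+O(\varrho^{-2m})$.
Fix $R_0\ge2$ such that $\Delta_Xh\ge c_0\varrho^{-m-2}$ for $\varrho\ge R_0$.
As $0<h(R_0)\le1$, the function $u_s-Mh/h(R_0)$ is subharmonic on $\{R_0\le\varrho\le\Lambda\}$, and it is at most $S+s$ on the boundary of this set.
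Letting $s\to0$, and using $u\le M$ on $X_{R_0}$, we obtain
\begin{equation}\label{eq:barrier}
 u\le S+c_1M\varrho^{2-m}\quad\text{on }X_\Lambda .
\end{equation}
Since $m\ge4$, integration gives
\begin{equation}\label{eq:log}
 E(R)\le c\,(R^mS^2+M^2\log R)\quad\text{for }2\le R\le\Lambda .
\end{equation}

\textbf{Step 3:} conclusion.
Fix $R_1\ge R_0$ with $c_1R_1^{2-m}\le\frac12$.
By \eqref{eq:barrier}, either $M\le2S$ or the maximum of $u$ is attained in $X_{R_1}$.
The local maximum principle \cite[Theorem 8.17]{GT01}, applied to \eqref{eq:sub} on the fixed compact set $X_{2R_1}$, gives $\max_{X_{R_1}}u^2\le cE(2R_1)$.
Let $R=2^jR_1\le\Lambda$ with $j\ge1$.
Applying Lemma~\ref{lem:hole} $j-1$ times and then \eqref{eq:log}, we find
\[
 M^2\le4S^2+cE(2R_1)\le4S^2+cR^{-\epsilon}\big(R^mS^2+M^2\log R\big).
\]
Choose $j$ so large that $cR^{-\epsilon}\log R\le\frac12$, and let $\Lambda_0=R$.
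The last term can then be absorbed into the left-hand side.
\end{proof}

\section{Torsion-Free $G_2$-Structures on the Generalised Kummer Construction}

\subsection{Resolutions of $T^7/\Gamma$}\label{sec:res}

We recall the construction of \cite{Joy96}; see also \cite[Section 2]{DPW23}.
Let $\varphi_0$ be a flat $G_2$-structure on a torus $T^7$, let $\Gamma$ be a finite group preserving it, and let $Y=T^7/\Gamma$.
We assume that the components of the singular set have disjoint neighbourhoods, called \emph{tubes}, of the form
\[
 (T\times B^m_\zeta/G)/\Gamma',\qquad m\in\{4,6\},
\]
on which $\varphi_0$ is given by \eqref{eq:prod4} or \eqref{eq:prod6}.
Here $T$ is a flat torus of dimension $7-m$, the finite group $G\subset\mathrm{SU}(m/2)$ acts freely on $S^{m-1}$, and the finite group $\Gamma'$ acts isometrically on both factors and freely on $T$.
These data may vary with the component.
Let $m_0$ be the smallest $m$ that occurs.

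For each tube, suppose we are given an ALE space $X$ asymptotic to $\R^m/G$.
It carries a hyperk\"ahler triple if $m=4$ and a Calabi--Yau structure if $m=6$, and the defining forms approach the flat ones at the same rate as the metric.
We also require that the action of $\Gamma'$ extends from the end to an isometric action on $X$, and that it preserves the product $G_2$-structure on $T\times X$.

Rescale the metric of $X$ by $t^2$ and the coordinate $y$ on its end by $t$.
The manifold $N_t$ is obtained from $Y$ by replacing each tube with $(T\times\{t\varrho<\zeta\})/\Gamma'$.
Define $r=t\varrho$ on these sets and $r=\zeta$ elsewhere.
Thus $r\ge t$ everywhere, and $r=|y|$ in the tubes wherever $r>t$.

Each defining form of the rescaled $X$ can be written on the end as $\omega+d\tau^t$, where $\omega$ is its flat counterpart and $|\nabla^k\tau^t|\le c_kt^m|y|^{1-m-k}$.
Indeed, its degree is less than $m$, so we may integrate radially from infinity, and this is $\Gamma'$-equivariant.
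Fix a smooth function $\kappa$ with $\kappa=1$ on $[0,\zeta/4]$ and $\kappa=0$ on $[\zeta/2,\infty)$.
The closed forms
\[
 \tomega=\omega+d\big(\kappa(r)\tau^t\big)
\]
extend over $X$.
Substituting them into the right-hand sides of \eqref{eq:prod4} or \eqref{eq:prod6} defines a closed $3$-form $\varphi^t$ and a closed $4$-form $\vartheta^t$ on $N_t$, which equal $\varphi_0$ and $*\varphi_0$ outside the tubes.
For small $t$, the form $\varphi^t$ is a $G_2$-structure, and all norms on $N_t$ refer to its metric.
On $\{r\le\zeta/4\}$ it is the product structure, and
\begin{equation}\label{eq:close}
 |\nabla^k(\varphi^t-\varphi_0)|\le c_kt^{m_0}r^{-m_0-k}\quad\text{on }\{r\ge2t\}.
\end{equation}
Define $\psi^t$ by $*\psi^t=\Theta(\varphi^t)-\vartheta^t$.
Then
\begin{equation}\label{eq:psi}
 d^*\psi^t=d^*\varphi^t,\qquad\operatorname{supp}\psi^t\subset\{\zeta/4\le r\le\zeta/2\},\qquad\norm{\psi^t}_{C^k}\le c_kt^{m_0}.
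\end{equation}

\begin{example}[{\cite[Part I]{Joy96}}]\label{ex:joyce}
Let $T^7=\R^7/\Z^7$ and
\[
 \varphi_0=dx_{127}+dx_{136}+dx_{145}+dx_{235}-dx_{246}+dx_{347}+dx_{567}.
\]
Let $\Gamma\cong\Z_2^3$ be generated by
\begin{align*}
 \gamma_1(x)&=(-x_1,-x_2,-x_3,-x_4,x_5,x_6,x_7),\\
 \gamma_2(x)&=(-x_1,\tfrac12-x_2,x_3,x_4,-x_5,-x_6,x_7),\\
 \gamma_3(x)&=(\tfrac12-x_1,x_2,\tfrac12-x_3,x_4,-x_5,x_6,-x_7).
\end{align*}
Each generator fixes sixteen $3$-tori.
These $48$ tori give twelve tubes $T^3\times B^4_\zeta/\{\pm1\}$ in $Y$.
On each tube choose any $\delta_i,\omega_i$ for which \eqref{eq:prod4} holds, and take $X=\XEH$ with the triple \eqref{eq:EH}.
Up to normalisation, the resulting $N_t$ and $\varphi^t$ are those studied in \cite{Pla20}.
\end{example}

To compare forms on $Y$ and $N_t$ we use a map $p_t:N_t\to Y$.
Fix a smooth function $\theta_0$ with values in $[0,1]$ that is $0$ on $[0,5/4]$ and $1$ on $[2,\infty)$.
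Let $p_t(x,y)=(x,\theta_0(r/t)y)$ in the tubes, where the right-hand side means $(x,0)$ if $r=t$, and let $p_t$ be the identity elsewhere.
Pull-back by $p_t$ takes smooth orbifold forms to smooth forms and commutes with $d$.
The derivative of $p_t$ is bounded uniformly in $t$.

\subsection{The projection onto exact forms on $N_t$}

There is $\epsilon_0>0$ such that the balls $2B_p$ of radius $2\epsilon_0r(p)$ about $p\in N_t$, rescaled to unit size, have uniformly bounded geometry, together with $\varphi^t$.
On them $r$ is comparable to $r(p)$.
Let $B_p$ be the ball of half the radius, and put
\[
 \norm{a}_{k,\alpha;B_p}=\sum_{j\le k}r(p)^j\sup_{B_p}|\nabla^ja|+r(p)^{k+\alpha}[\nabla^ka]_{\alpha;B_p},
 \qquad
 \norm{a}_{C^{k,\alpha}_{\beta;t}}=\sup_p\,r(p)^{-\beta}\norm{a}_{k,\alpha;B_p}.
\]
The H\"older seminorm is defined by parallel transport, and is omitted if $\alpha=0$.
These norms are uniformly equivalent to those of \cite{Pla20}.
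For $k\ge1$ and $\alpha\in(0,1)$, the interior Schauder estimate for $d+d^*$ gives
\begin{equation}\label{eq:schauder}
 \norm{\Pi\sigma}_{k,\alpha;B_p}\le c\Big(\norm{\sigma}_{k,\alpha;2B_p}+r(p)^{-7/2}\norm{\Pi\sigma}_{L^2(2B_p)}\Big).
\end{equation}
Near the exceptional set this loses a factor $t^{-7/2}$.
Our linear estimate says that nothing is lost if $\sigma$ is supported away from there.

\begin{proposition}\label{prop:linear}
Let $\sigma\in\Omega^3(N_t)$ be supported in $\{r\ge\zeta/4\}$.
Then, for $k\ge1$ and $\alpha\in(0,1)$,
\begin{equation}\label{eq:linear}
 \norm{\Pi\sigma}_{C^{k,\alpha}_{0;t}}\le c\norm{\sigma}_{C^{k,\alpha}_{0;t}} .
\end{equation}
Moreover, let $D$ be a constant coefficient scalar differential operator on $T$, acting on the lift of $\Pi\sigma$ from a tube to $T\times X$.
Then, for $k\ge0$,
\begin{equation}\label{eq:tangential}
 |\nabla^kD\,\Pi\sigma|\le c_{k,D}\,r^{-k}\norm{\sigma}_{L^2}\quad\text{on }\{r\le\zeta/8\}.
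\end{equation}
\end{proposition}

The estimate for $\eta^t$ will come from the following statement.

\begin{proposition}\label{prop:primitive}
Every exact $\chi\in\Omega^3(N_t)$ has a primitive $\eta$ such that $\norm{\eta}_{C^k_{0;t}}\le c\norm{\chi}_{C^l_{0;t}}$ for all $k$, where $c$ and $l$ depend on $k$ but not on $t$ or $\chi$.
\end{proposition}

Both propositions are proved in Section~\ref{sec:linear}.

\subsection{The existence theorem}

\begin{theorem}\label{thm:existence}
Let $N_t$ and $\varphi^t$ be as in Section~\ref{sec:res}.
For small $t$, equation \eqref{eq:joyce} for $(\varphi^t,\psi^t)$ has a smooth solution $\chi^t=d\eta^t$, and $\tphi^t=\varphi^t+\chi^t$ is torsion-free.
For all $k\ge0$ and $\alpha\in[0,1)$ there is $c$ such that, for small $t$,
\begin{gather}
 \norm{\chi^t}_{C^{k,\alpha}_{0;t}}+\norm{\eta^t}_{C^{k,\alpha}_{0;t}}\le ct^{m_0},
 \qquad\norm{\chi^t}_{C^{k,\alpha}}\le ct^{m_0-k-\alpha},\label{eq:upper}\\
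 \norm{\chi^t-\Pi\psi^t}_{C^{k,\alpha}_{-7/2;t}}\le ct^{2m_0}.\label{eq:remainder}
\end{gather}
\end{theorem}

\begin{proof}
We may assume $k\ge2$ and $\alpha>0$ when proving the weighted estimates.
Abbreviate $\norm{\cdot}_0=\norm{\cdot}_{C^{k,\alpha}_{0;t}}$.
As in Joyce's proof, we combine an $L^2$-norm with local estimates, and set
\[
 \norm{\sigma}_\fX=\norm{\sigma}_{L^2}+\norm{\sigma}_{C^{k,\alpha}_{-7/2;t}} .
\]
From $r\ge t$, from \eqref{eq:schauder}, and from $\norm{\Pi\sigma}_{L^2}\le\norm{\sigma}_{L^2}$ we get
\[
 \norm{\sigma}_0\le ct^{-7/2}\norm{\sigma}_\fX,\qquad\norm{\Pi\sigma}_\fX\le c\norm{\sigma}_\fX .
\]
Since $DF(0)=0$, we also have
\[
 \norm{\cN(\chi)-\cN(\chi')}_\fX\le c\big(\norm{\psi^t}_0+\norm{\chi}_0+\norm{\chi'}_0\big)\norm{\chi-\chi'}_\fX
\]
whenever the bracket is small.

Let $\mathcal B$ be the set of $3$-forms of class $C^{k,\alpha}$ with $\norm{\chi-\Pi\psi^t}_\fX\le t^{m_0+7/2}$.
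By \eqref{eq:psi} and Proposition~\ref{prop:linear}, every $\chi\in\mathcal B$ satisfies $\norm{\chi}_0+\norm{\chi}_\fX\le ct^{m_0}$.
So for $\chi,\chi'\in\mathcal B$,
\[
 \norm{\Pi\cN(\chi)}_\fX\le ct^{2m_0},\qquad\norm{\Pi\cN(\chi)-\Pi\cN(\chi')}_\fX\le ct^{m_0}\norm{\chi-\chi'}_\fX .
\]
Because $m_0>7/2$, the map $\chi\mapsto\Pi\psi^t+\Pi\cN(\chi)$ is a contraction of $\mathcal B$ for small $t$.
Its fixed point $\chi^t$ satisfies \eqref{eq:remainder} and $\norm{\chi^t}_0\le ct^{m_0}$.

The fixed point solves $\Delta\chi=dd^*(\psi^t+\cN(\chi))$.
This quasilinear system is elliptic, since the derivative of $\cN$ at $\chi^t$ is small, so $\chi^t$ is smooth.
By Proposition~\ref{prop:joyce}, $\chi^t$ does not depend on $k$ and $\alpha$, and $\tphi^t$ is torsion-free.
Proposition~\ref{prop:primitive} provides $\eta^t$.
Finally, $|\nabla^j\chi^t|\le c_jt^{m_0-j}$ for all $j$, and the unweighted H\"older estimate follows by interpolating between $j=k$ and $j=k+1$.
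\end{proof}

\subsection{A lower bound}

Let $X$ be one of the ALE spaces, of dimension four, with hyperk\"ahler triple $\omega_i^X$ before rescaling.
As $H^2_c(X;\R)\cong H^2(X;\R)$, we can form the matrix of intersection numbers $Q_{ij}=[\omega_i^X]\cdot[\omega_j^X]$.
For Eguchi--Hanson space, \eqref{eq:periods} and $\Sigma\cdot\Sigma=-2$ give $Q=\operatorname{diag}(-\pi^2/2,0,0)$.

\begin{proposition}\label{prop:lower}
Suppose that for some tube $m=4$ and $Q$ is not a multiple of the identity.
Then, for small $t$, every torsion-free $G_2$-structure $\hat\varphi$ on $N_t$ satisfies
\[
 \sup_{\{r\ge\zeta/8\}}|\hat\varphi-\varphi^t|\ge c^{-1}t^4 .
\]
\end{proposition}

\begin{proof}
We work in that tube.
Let $A\ne0$ be the trace-free part of $Q$, let $W=\{\zeta/4\le|y|\le\zeta/2\}/G$, and write $s_i=\tomega_i-\omega_i=O(t^4)$ on $W$.

\textbf{Step 1:} a cohomological identity.
On $Z=\{r\le\zeta/2\}\subset X$, write $\tomega_i=d(\theta\lambda_i)+e_i$, where $\theta$ is supported in $W$ and equals $1$ near $\partial Z$.
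The form $e_i$ is closed, represents $t^2[\omega_i^X]$, and extends by zero to $X$.
By Stokes' theorem,
\[
 \int_Z\tomega_i\wedge\tomega_j=\int_{\partial Z}\lambda_i\wedge\omega_j+t^4Q_{ij},
\]
and the boundary integrals form a multiple of the identity matrix.
The form $\sum A_{ij}\tomega_i\wedge\tomega_j$ vanishes on $Z\setminus W$, and $\sum A_{ij}\omega_i\wedge\omega_j=0$.
Contracting with $A$ therefore gives
\begin{equation}\label{eq:flux}
 2\int_W\sum_{i,j}A_{ij}\,s_i\wedge\omega_j=t^4|A|^2+O(t^8).
\end{equation}

\textbf{Step 2:} a test form.
The form $\upsilon=\sum A_{ij}\delta_i\wedge\omega_j$ is $\Gamma'$-invariant.
It lies in $\Lambda^3_{27}$ with respect to $\varphi_0$, because $A$ is symmetric and trace-free.
On $T\times W$ we have $\varphi^t-\varphi_0=\sigma:=-\sum\delta_i\wedge s_i$, so \eqref{eq:Theta} gives
\begin{equation}\label{eq:psilinear}
 *\psi^t=*J\sigma-\frac13\sum_i\omega_i\wedge s_i+\sum_{(i,j,k)\text{ cyclic}}\delta_{jk}\wedge s_i+O(t^8).
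\end{equation}
Since $\langle\upsilon,J\sigma\rangle=-\langle\upsilon,\sigma\rangle$, it follows that
\[
 \upsilon\wedge*\psi^t=2\,\delta_{123}\wedge\sum_{i,j}A_{ij}\,s_i\wedge\omega_j+O(t^8).
\]
Multiply $-\sum A_{ij}\delta_i\wedge\lambda_j$ by a fixed function of $r$ that is $1$ on $W$ and supported in $\{\zeta/8<r<\zeta\}$.
This gives a $2$-form $a$ on $N_t$, independent of $t$, with $da=\upsilon$ on $T\times W$.
As $\Theta(\hat\varphi)$ and $\vartheta^t$ are closed, \eqref{eq:flux} implies
\[
 \int_{N_t}da\wedge\big(\Theta(\varphi^t)-\Theta(\hat\varphi)\big)=\int_{N_t}da\wedge*\psi^t=\frac{\vol(T)}{|\Gamma'|}\,|A|^2t^4+O(t^8).
\]
The map $\Theta$ is Lipschitz near $\varphi^t$, so the claim follows.
\end{proof}

\begin{remark}
We claim no lower bound if every $Q$ is a multiple of the identity, or if all singularities have codimension six.
\end{remark}

\section{The Leading Term}

In this section $N_t$ is the manifold of Example~\ref{ex:joyce}, so $m_0=4$.
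We compute the coefficient of $t^4$ in $\chi^t=\tphi^t-\varphi^t$, and use it to show that all the estimates \eqref{eq:upper} for $\chi^t$ are attained.

\subsection{The two profiles}

Let $T$ run over the $48$ fixed tori in $T^7$.
Each comes with a normal coordinate $y$ and with forms $\delta_i,\omega_i$, which we regard as constant forms on $T^7$.
These data depend $\Gamma$-equivariantly on $T$.
The function $q_T=\kappa'(|y|)/(8|y|^3)$, extended by zero, has integral $-\pi^2/4$ over $T^7$.
Let $\phi_T$ be a solution of
\[
 \Delta\phi_T=-q_T-\pi^2/4
\]
on $T^7$.
It is invariant under translations along $T$.
With $(A_1,A_2,A_3)=(\frac23,-\frac13,-\frac13)$, the \emph{outer profile} is the smooth exact orbifold form
\begin{equation}\label{eq:xi}
 \xi=2\sum_T\sum_{i=1}^3A_i\,\delta_i\wedge dd_i^c\phi_T\in\Omega^3(Y).
\end{equation}
Let $\mathcal G_T$ be the Green's function of the flat $4$-torus $T^7/T$ with pole at $T$.
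Since $q_T$ is radial, the mean value property gives
\begin{equation}\label{eq:green}
 \phi_T=\tfrac{\pi^2}4\,\mathcal G_T+\text{constant}\quad\text{outside the tube around }T.
\end{equation}

At a point $x$ of a fixed torus $T$, the form $\xi$ is invariant under $y\mapsto-y$.
So we can write
\[
 \xi(x)=b_0\,\delta_{123}+\sum_{i,j}b_{ij}\,\delta_i\wedge\omega_j+\sum_i\delta_i\wedge n_i,
\]
where $b_0,b_{ij}$ are functions on $T$ and the $n_i$ are functions on $T$ with values in the anti-self-dual forms on $\R^4$.
Let $\mu=\sum_ib_{i1}\delta_i\in\Omega^1(T)$, and let $\Pi_T\mu$ be its exact part.
Using the forms from Section~\ref{sec:ale}, we define the \emph{inner profile} on $T\times\XEH$ by
\begin{equation}\label{eq:xin}
 \xin^t=b_0\,\delta_{123}+\sum_{i,j}b_{ij}\,\delta_i\wedge\omega^t_j+\sum_i\delta_i\wedge\hat n^t_i+(2\Pi_T\mu-\mu)\wedge\nu^t .
\end{equation}
It is bounded, and $\sup|\xin^t|$ does not depend on $t$.

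\begin{theorem}\label{thm:leading}
For small $t$,
\begin{equation}\label{eq:outer}
 |\chi^t-t^4\xi|\le ct^6r^{-2}\quad\text{on }\{r\ge2t\}.
\end{equation}
For every $R\ge1$ and $k\ge0$,
\begin{equation}\label{eq:inner}
 \sup_{\{r\le Rt\}}\big|\nabla^k(\chi^t-t^4\xin^t)\big|=o(t^{4-k})\quad\text{as }t\to0.
\end{equation}
\end{theorem}

\begin{proof}
Let $\chi_1=t^{-4}\Pi\psi^t$.
By \eqref{eq:remainder}, $|\nabla^k(t^{-4}\chi^t-\chi_1)|\le c_kt^4r^{-7/2-k}\le c_kt^{5/2}r^{-2-k}$.
So it suffices to prove both statements with $t^4\chi_1$ in place of $\chi^t$.

\textbf{Step 1:} the limiting equation on $Y$.
In the gluing region around $T$, \eqref{eq:EH} gives $s_2=s_3=0$ and $s_1=t^4s+O(t^8)$, where $s=d\big(\kappa\lambda_1/(2|y|^4)\big)$.
For a radial function $h$, the self-dual part of $d(h\lambda_1)$ is $(h+|y|h'/4)\,\omega_1$.
Hence $s=s^-+q_T\omega_1$ with $s^-$ anti-self-dual, and
\[
 (s,0,0)=(s^-,0,0)+\tfrac13q_T(\omega_1,\omega_2,\omega_3)+q_T(A_1\omega_1,A_2\omega_2,A_3\omega_3).
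\]
The first two summands preserve the pointwise hyperk\"ahler relations to first order, so they do not contribute to \eqref{eq:psilinear}.
For the third, $J\sigma=-\sigma$, and \eqref{eq:psilinear} gives
\[
 t^{-4}\psi^t=\psi_1+O(t^4)\ \text{ in every }C^k,\qquad\psi_1=2\sum_Tq_T\sum_iA_i\,\delta_i\wedge\omega_i .
\]
A closed $2$-form $b$ in four dimensions satisfies $d*b=2\,db^+$, and the self-dual part of $dd_i^c\phi_T$ is $-\frac12(\Delta\phi_T)\,\omega_i$.
Therefore $d*_0\xi=d*_0\psi_1$, where $*_0$ is the flat Hodge star.

\textbf{Step 2:} proof of \eqref{eq:outer}.
On $N_t$, the form $p_t^*\xi$ is exact and the form $e=*\,p_t^*\big(*_0(\psi_1-\xi)\big)$ is coclosed.
By Step 1 and \eqref{eq:close},
\[
 |t^{-4}\psi^t-p_t^*\xi-e|\le ct^4r^{-4},
\]
and the right-hand side has $L^2$-norm $O(t^2)$.
Applying $\Pi$ gives $\norm{\chi_1-p_t^*\xi}_{L^2}\le ct^2$.

Consider $v=\chi_1-\xi$ on $\{r\ge2t\}$, and let $\Delta_0$ be the flat Laplacian.
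We have $\Delta\chi_1=t^{-4}dd^*\psi^t$, and $\Delta_0\xi=dd^*\psi_1$ in the flat metric.
By Proposition~\ref{prop:linear}, $|\nabla^k\chi_1|\le c_kr^{-k}$.
With \eqref{eq:close} this yields $|v|\le c$ and $|\Delta_0v|\le ct^4r^{-6}$.
Interior estimates and the $L^2$-bound now give $|v|\le ct^2$ on $\{r\ge\zeta/4\}$.
On $\{2t\le r\le\zeta/4\}$ the function $h=t^2r^{-2}-t^3r^{-3}$ satisfies
\[
 \Delta_0h=3t^3r^{-5}\ge t^4r^{-6},\qquad\tfrac12t^2r^{-2}\le h\le t^2r^{-2}.
\]
The maximum principle, applied to the coefficients of $v$ on $T^7$, gives $|v|\le ch$.

\textbf{Step 3:} proof of \eqref{eq:inner}.
Let $X$ be the Eguchi--Hanson space of size $1$.
Pull $\chi_1$ back by the dilation $y\mapsto ty$, and divide its component of degree $j$ along $X$ by $t^j$.
This gives forms $a^t$ on an exhaustion of $T\times X$, whose pointwise norms in the unscaled product metric are those of $\chi_1$.
They satisfy
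\[
 d_Xa^t=-t\,d_Ta^t,\qquad d_X^*a^t=-t\,d_T^*a^t .
\]
By \eqref{eq:tangential}, all their derivatives are bounded on compact sets.
So every sequence $t\to0$ has a subsequence along which $a^t\to a$ in $C^\infty_{\mathrm{loc}}$.
It suffices to show that $a=\xin^1$.

Put $e=a-\xin^1$.
This form is closed and coclosed along the fibres $X$, and $|e|\le c\varrho^{-2}$ by Step 2.
Let $\mu'$ be the $1$-form on $T$ for which $e'=e-\mu'\wedge\nu^1$ has vanishing fibre integral over $\Sigma$.
Fix $x\in T$, and regard $e'(x,\cdot)$ as a translation-invariant form on $T\times X$.
It is closed and coclosed, and it decays at infinity.
Its $\delta_{123}$-coefficient is constant, hence zero.
As $X$ retracts onto $\Sigma$, it is exact.
Theorem~\ref{thm:max} with $\Lambda\to\infty$ shows that it vanishes.
Thus $e=\mu'\wedge\nu^1$.

For a $3$-form whose part of degree two along $X$ is $\sum\delta_i\wedge a_i$, consider the two $1$-forms
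\[
 \sum_i\Big(\int_\Sigma a_i\Big)\delta_i\qquad\text{and}\qquad\sum_i\Big(\int_\Sigma*_Xa_i\Big)\delta_i
\]
on $T$.
For $a^t$ the first is exact, because $\chi_1$ is exact, and the second is coclosed, because $*\chi_1$ is closed.
The same then holds for $a$.
For $\xin^1$ they are $2\pi\,\Pi_T\mu$ and $2\pi(\mu-\Pi_T\mu)$ by \eqref{eq:periods}, so they are again exact and coclosed respectively.
For $e$ they are $\pi\mu'$ and $-\pi\mu'$.
Hence $\mu'$ is both exact and coclosed, so $\mu'=0$.
\end{proof}

\subsection{Sharpness in all H\"older norms}

Derivatives of $\chi^t$ can only be large near the exceptional set, and they are large if the inner profile is not parallel.
The next lemma guarantees this for every choice of the $\delta_i,\omega_i$ in Example~\ref{ex:joyce}.

\begin{lemma}\label{lem:nonzero}
On the torus $T_0=\{x_1=x_2=x_3=x_4=0\}$, the $n_i$ do not all vanish identically.
\end{lemma}

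\begin{proof}
On the normal space of $T_0$, the form $dx_{12}-dx_{34}$ is anti-self-dual.
So it suffices to show that the function $u=\xi(\partial_7,\partial_1,\partial_2)-\xi(\partial_7,\partial_3,\partial_4)$ on $T_0$ has $\partial_6u\not\equiv0$.

The tori fixed by $\gamma_1$ and $\gamma_3$ contain the direction $\partial_6$, so their terms in \eqref{eq:xi} do not contribute to $\partial_6u$.
The tori fixed by $\gamma_2$ are tangent to $\partial_3,\partial_4,\partial_7$.
In the normal coordinates $z=(x_1,x_2,x_5,x_6)$, their lifts to $\R^7$ lie at the points
\[
 p=(p_1,p_2,p_5,p_6)\in(0,\tfrac14,0,0)+\tfrac12\Z^4 .
\]
Their terms in \eqref{eq:xi} have exactly one factor tangent to these tori, so they vanish on $(\partial_7,\partial_3,\partial_4)$.
For each $p$ let $\omega_p=2\sum_iA_i\,\delta_i(\partial_7)\,\omega_i$.
This is a non-zero self-dual form in $z$, and so it is non-degenerate.

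Third derivatives of $\mathcal G_T$ are given by the absolutely convergent sum of the third derivatives of $(4\pi^2|z-p|^2)^{-1}$ over the lifts $p$ of $T$.
Indeed, the difference is periodic, harmonic and odd about $p$.
Writing $y=z-p$ and using \eqref{eq:green}, we obtain
\[
 \partial_6u=\frac1{16}\sum_p\partial_6\left(\frac{8\big(y_1\,\omega_p(y,\partial_2)-y_2\,\omega_p(y,\partial_1)\big)}{|y|^6}-\frac{4\,\omega_p(\partial_1,\partial_2)}{|y|^4}\right)\bigg|_{x_1=x_2=0}.
\]
Here $|y|^2=(x_5-p_5)^2+(x_6-p_6)^2+p_1^2+p_2^2$.
For $(x_5,x_6)$ in a compact subset of $\C^2$ and large $p$, the terms are $O(|p|^{-5})$.
So the series extends $\partial_6u$ to a meromorphic function on $\C^2$, with poles along the irreducible conics $|y|^2=0$.

The conic $C=\{x_5^2+x_6^2+\frac1{16}=0\}$ occurs only for $p=(0,\pm\frac14,0,0)$.
These two points are exchanged by $\gamma_1$, which fixes $T_0$ pointwise and preserves $dx_{127}$.
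So the two terms are equal.
For $p=(0,-\frac14,0,0)$ we have $y=(0,\frac14,x_5,x_6)$, and the most singular part of the summand is
\[
 12\,x_6\,\omega_p(y,\partial_1)\,|y|^{-8}.
\]
The affine function $\omega_p(y,\partial_1)$ of $(x_5,x_6)$ is not identically zero, because $\omega_p$ is non-degenerate.
Since $C$ is not contained in a union of lines, the extension has a pole along $C$.
Hence $\partial_6u$ does not vanish identically on $\R^2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $N_t$ and $\varphi^t$ be as in Example~\ref{ex:joyce}, and let $\tphi^t=\varphi^t+d\eta^t$ be the torsion-free $G_2$-structure from Theorem~\ref{thm:existence}.
For all $k\ge0$, $\alpha\in[0,1)$ and $\beta\le0$,
\[
 \norm{\eta^t}_{C^{k+1,\alpha}_{\beta;t}}\asymp t^4,
 \qquad
 \norm{\tphi^t-\varphi^t}_{C^{k,\alpha}}\asymp t^{4-k-\alpha}.
\]
Moreover,
\[
 \lim_{t\to0}t^{-4}\norm{\tphi^t-\varphi^t}_{C^0}=\max\Big\{\sup_Y|\xi|,\ \max_T\sup_{T\times\XEH}|\xin^1|\Big\}>0,
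\]
and for small $t$ every torsion-free $G_2$-structure $\hat\varphi$ on $N_t$ satisfies $\norm{\hat\varphi-\varphi^t}_{C^0}\ge c^{-1}t^4$.
\end{theorem}

\begin{proof}
The upper bounds are \eqref{eq:upper}, because $r^{-\beta}\le c$.
Proposition~\ref{prop:lower} gives the last statement.
Applied to $\tphi^t$, it also gives the lower bound for $\eta^t$, since $r$ is bounded below on $\{r\ge\zeta/8\}$.
To obtain the limit, use \eqref{eq:outer} on $\{r\ge Rt\}$ and \eqref{eq:inner} on $\{r\le Rt\}$, and let first $t\to0$ and then $R\to\infty$.

It remains to bound the unweighted norms from below.
By Lemma~\ref{lem:nonzero}, there are $x\in T_0$ and $i$ with $n_i(x)\ne0$.
Then the anti-self-dual part of the $\delta_i$-coefficient of $\xin^1(x,\cdot)$ is a bounded form $b$ on $\XEH$, asymptotic to $n_i(x)$.
It is non-zero, and hence not parallel.
If $\nabla^jb=0$ for some $j\ge1$, then in a parallel frame along any geodesic $b$ would be a bounded polynomial, and $b$ would be parallel.
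So for each $k\ge0$ the tensor $\nabla^kb$ is neither zero nor parallel.
Its supremum and its H\"older seminorm on a suitable small ball are therefore positive.
By \eqref{eq:inner} and scaling, $\sup|\nabla^k\chi^t|\ge c^{-1}t^{4-k}$ and $[\nabla^k\chi^t]_\alpha\ge c^{-1}t^{4-k-\alpha}$.
\end{proof}

\section{Proofs of the Linear Estimates}\label{sec:linear}

We return to the general setting of Section~\ref{sec:res}.
Forms on a tube are identified with $\Gamma'$-invariant forms on its cover.

\subsection{Proof of Proposition~\ref{prop:linear}}

\begin{proof}
Let $\chi=\Pi\sigma$, so that $\norm{\chi}_{L^2}\le\norm{\sigma}_{L^2}$.
On $\{r<\zeta/4\}$ the metric is a product, and $\chi$ is exact and coclosed.
Translations along $T$ are isometries there, so $D\chi$ is exact and coclosed as well.

A fixed neighbourhood of $\{r=\zeta/6\}$ has uniformly bounded geometry.
Interior estimates for the harmonic form $\chi$ give $|D\chi|\le c_D\norm{\sigma}_{L^2}$ on this hypersurface.
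The cover of $\{r\le\zeta/6\}$ is homothetic to $t^{-1}T\times X_\Lambda$, with $\Lambda=\zeta/(6t)$.
The constant in Theorem~\ref{thm:max} does not depend on the torus, so for small $t$
\[
 \norm{D\chi(\cdot,y)}_{L^2(T)}\le c_D\norm{\sigma}_{L^2}\quad\text{whenever }r\le\zeta/6 .
\]
This holds for every $D$.
The Sobolev embedding $W^{2,2}(T)\subset C^0(T)$ on the fixed torus $T$ then gives $|D\chi|\le c_D\norm{\sigma}_{L^2}$ on $\{r\le\zeta/6\}$.

We may assume $\epsilon_0$ is so small that $2B_p\subset\{r\le\zeta/6\}$ if $r(p)\le\zeta/8$.
Interior estimates for $D\chi$ on these balls prove \eqref{eq:tangential}.
With $D=1$, this also proves the part of \eqref{eq:linear} concerning the balls with $r(p)\le\zeta/8$.
On the remaining balls $r(p)^{-7/2}\le c$, and \eqref{eq:linear} follows from \eqref{eq:schauder}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:primitive}}

\begin{proof}
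Below, $c_k$ stands for a constant times $\norm{\chi}_{C^l_{0;t}}$, where the constant and $l$ depend only on $k$.

\textbf{Step 1:} a primitive on $\{r\le4t\}$.
Apply \eqref{eq:homotopy} to $W=X_4$ with the metric $t^2g$.
Then $\chi=dK\chi+P\chi$, and $|\nabla^kK\chi|\le c_kt^{1-k}$ by scaling and the Sobolev embedding.
Fix a basis of the image of $P$ on $(X_4,g)$ consisting of forms of pure degree.
Multiplying each by $t$ to the power of its degree, we get closed forms $h_a$ whose $k$-th derivatives are $O(t^{-k})$ in the metric $t^2g$.
Write $P\chi=\sum_ab_a\wedge h_a$.
The $b_a$ are forms on $T$ with $|\nabla^kb_a|\le c_kt^{-k}$, and they are exact because $P$ commutes with $d$.
On $T$, the operator $d^*\Delta^{-1}$ is convolution with an integrable kernel.
Hence
\[
 \eta_1=K\chi+\sum_a(d^*\Delta^{-1}b_a)\wedge h_a
\]
satisfies $d\eta_1=\chi$ and $|\nabla^k\eta_1|\le c_kt^{-k}$.
We average it over $\Gamma'$.

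\textbf{Step 2:} passing to $Y$.
Let $\theta$ be a fixed function of $r/t$ that is $1$ for $r\le3t$ and $0$ for $r\ge4t$.
The form $\chi'=\chi-d(\theta\eta_1)$ vanishes on $\{r\le3t\}$, so we may view it as a form on $Y$.
It satisfies
\[
 |\chi'|\le c_0\big(1+t^{-1}\mathbf 1_{\{|y|\le4t\}}\big),\qquad|\nabla^k\chi'|\le c_kr^{-1-k}.
\]
It is also exact on $Y$.
Indeed, a primitive of $\chi'$ on $N_t$ is closed on $\{2t\le r\le3t\}$.
By \eqref{eq:homotopy}, on this set it is the sum of an exact form and a closed form pulled back from $T$, and we may take both to be $\Gamma'$-invariant.
After cutting off the primitive of the exact summand, it extends as a closed form over $\{|y|\le3t\}\subset Y$.

\textbf{Step 3:} solving on $Y$.
Let $\eta_2=d^*\Delta^{-1}\chi'$, computed on $T^7$.
The kernel of $d^*\Delta^{-1}$ is bounded by $c\operatorname{dist}(p,q)^{-6}$.
Integrating first along $T$, we find
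\[
 \int_{\{|y|\le4t\}}\operatorname{dist}(p,q)^{-6}\,dq\le c\sup_{y_0}\int_{|y|\le4t}|y-y_0|^{1-m}\,dy\le ct
\]
uniformly in $p$.
So $|\eta_2|\le c_0$.
Extend $r$ to $Y$ by setting $r=t$ on $\{|y|\le t\}$.
Interior estimates for $(d+d^*)\eta_2=\chi'$, on balls in $T^7$ of radius comparable to $r$, give $|\nabla^k\eta_2|\le c_kr^{-k}$.
The same bounds then hold for $p_t^*\eta_2$ on $N_t$.
Since $p_t^*\chi'=\chi'$, the form $\eta=\theta\eta_1+p_t^*\eta_2$ is a primitive of $\chi$ with the required estimates.
\end{proof}

\end{document}
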